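\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathsf F}
\newcommand{\CC}{\mathsf C}
\newcommand{\DD}{\mathsf D}
\newcommand{\II}{\mathsf I}
\newcommand{\HH}{\mathsf H}
\newcommand{\LL}{\mathsf L}
\newcommand{\TT}{\mathsf T}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\wR}{\widetilde{\mathcal R}}
\newcommand{\wK}{\widetilde{\mathcal K}}
\newcommand{\cc}{\mathfrak c}
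\newcommand{\End}{\mathrm{End}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{Algebra in Superextensions of Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Superextension, maximal linked system, minimal left ideal, rigid 2-cogroup, twinic group, weakly twinic group, free group.}
\subjclass{20M12; 20M30; 22A15; 20F67; 54D35.}

\begin{abstract}
We describe the minimal left ideals of the semigroup $\lambda(X)$ of maximal linked systems on an arbitrary group $X$. Each of them is algebraically isomorphic to the product of a left zero semigroup and a family of cyclic, quasicyclic and generalized quaternion 2-groups. Banakh and Gavrylkiv obtained this for twinic groups. In general their maximal 2-cogroups have to be replaced by \emph{rigid} ones, and a new compact left zero factor $\Pi(X)$ splits off.

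We characterize the groups for which $\Pi(X)$ is trivial. They form an extension-closed class lying strictly between the twinic groups and the groups without non-abelian free subgroups. We also compute the minimal left ideals for all non-abelian free groups, and show that the class of twinic groups is closed under subgroups but not under finite products. This answers several questions of Banakh and Gavrylkiv.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many applications of topology to Ramsey theory rest on the semigroup structure of the Stone-\v Cech compactification $\beta(X)$ of a discrete group $X$, see \cite{HS}. The product of two ultrafilters is given by
$$\mathcal A\circ\mathcal B=\big\{A\subset X:\{x\in X:x^{-1}A\in\mathcal B\}\in\mathcal A\big\}.$$
The same formula multiplies \emph{maximal linked systems}, that is, maximal families of pairwise intersecting subsets of $X$. These form a compact right-topological semigroup $\lambda(X)\supset\beta(X)$, the \emph{superextension} of $X$.

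The algebra of $\lambda(X)$ was investigated in \cite{BGN}, \cite{BG3} and \cite{BG}. In the last of these papers Banakh and Gavrylkiv determined the minimal left ideals of $\lambda(X)$ when $X$ is \emph{twinic}. This means that $X$ carries a proper left-invariant ideal $\I$ of subsets modulo which the inclusions $xA\subset X\setminus A\subset yA$ always force $xA=yA$. Amenable groups and groups with periodic commutators are twinic, while the free group $F_2$ is not \cite[\S6]{BG}. The case of $F_2$ was left open in \cite[Problem 22.3]{BG}, and we know of no later work that goes beyond twinic groups. In this paper we remove the hypothesis on $X$ altogether.

We write $C_{2^k}$ ($k\ge1$) and $Q_{2^k}$ ($k\ge3$) for the cyclic and the generalized quaternion group of order $2^k$, and $C_{2^\infty}$, $Q_{2^\infty}$ for their increasing unions. Each of these groups has a single element of order 2, denoted by $-1$. Our main result is a consequence of Corollaries~\ref{c:main} and \ref{c:card}.

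\begin{theorem}\label{t:intro}
For every group $X$ there exist cardinals $q(X,C_{2^k})$, $1\le k\le\infty$, and $q(X,Q_{2^k})$, $3\le k\le\infty$, such that the group
$$\Gamma(X)=\prod_{1\le k\le\infty}C_{2^k}^{\;q(X,C_{2^k})}\times\prod_{3\le k\le\infty}Q_{2^k}^{\;q(X,Q_{2^k})}$$
has the following properties.
\begin{enumerate}
\item All minimal left ideals of $\lambda(X)$ are algebraically isomorphic to $Z\times\Gamma(X)$, where $Z$ is a left zero semigroup.
\item All maximal subgroups of the minimal ideal of $\lambda(X)$ are algebraically isomorphic to $\Gamma(X)$.
\item If $q(X,C_{2^\infty})=q(X,Q_{2^\infty})=0$, then these subgroups are topologically isomorphic to the compact group $\Gamma(X)$.
\item If $X$ is countable, then $|Z|=2^m$ for some cardinal $m$.
\end{enumerate}
\end{theorem}

The cardinal $q(X,G)$ counts the conjugacy classes of \emph{rigid} 2-cogroups of $X$ with characteristic group $G$ (Section~\ref{s:rigid}). For twinic groups it agrees with the cardinal used in \cite{BG}, so items (1)--(3) extend the corresponding items of \cite[Theorem 1.1]{BG}. We prove (4) also for two classes of uncountable groups, one of which contains the twinic groups, but we do not know whether it holds for all groups.

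Theorem~\ref{t:intro} comes from a topological decomposition of the minimal left ideals (Theorem~\ref{t:main}), which contains a compact left zero factor $\Pi(X)$ that does not appear in \cite{BG}. In Section~\ref{s:weak} we show that the description by all maximal 2-cogroups given in \cite[Corollary 18.5(2)]{BG} is valid exactly when $\Pi(X)$ is a singleton, and we characterize such groups combinatorially. We call them \emph{weakly twinic}. Both implications
$$\text{twinic}\ \Ra\ \text{weakly twinic}\ \Ra\ \text{no subgroup isomorphic to }F_2$$
turn out to be strict (Theorems~\ref{t:product} and \ref{t:monster}). Subgroups of twinic groups are twinic, but the product of two twinic groups need not be, which settles \cite[Problems 6.7 and 22.4]{BG}. For the free group we find that $q(F_2,G)$ is the continuum $\cc$ for each of the above groups $G$, and $|Z|=2^{\cc}$ (Theorem~\ref{t:free}).

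From \cite{BG} we borrow the representation of $\lambda(X)$ by self-maps of the power-set and the analysis of a single maximal 2-cogroup; neither requires $X$ to be twinic. Instead of constructing a minimal idempotent, as is done there, we take any one and exploit the rigidity of its image. This idea is familiar from Hamana's injective envelopes \cite{Ham}. There are related results on compact median algebras, of which $\lambda(X)$ is an example. Under countability assumptions Bader and Taller found invariant cubes for amenable groups \cite{BT1} and split off a maximal cubical factor \cite[Proposition A]{BT2}. Our splitting is of the same kind. The essential new point is that the maximal subgroup acts trivially on the non-cubical part (Theorem~\ref{t:fix}).

\section{The function representation of $\lambda(X)$}\label{s:rep}

In this section we fix notation and recall the representation of $\lambda(X)$ by functions. Throughout, $X$ is a group with neutral element $1$. Its power-set $\PP(X)$ carries the topology of the Cantor cube $2^X$, and $A^c=X\setminus A$.

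A family $\FF\subset\PP(X)$ is \emph{admissible} if it is closed under complements and left shifts. A \emph{morphism} on such a family is a function $\varphi:\FF\to\PP(X)$ with
$$\varphi(xA)=x\varphi(A),\qquad \varphi(A^c)=\varphi(A)^c,\qquad A\subset B\ \Ra\ \varphi(A)\subset\varphi(B).$$
Morphisms send disjoint sets to disjoint sets, and they fix $\emptyset$ and $X$ if these belong to $\FF$. They form a closed subspace $\Mor(\FF)$ of $\PP(X)^{\FF}$. Under composition $\EE=\Mor(\PP(X))$ is a compact right-topological semigroup; in \cite{BG} it is denoted by $\End_\lambda(\PP(X))$.

An \emph{orientation} of $\FF$ is a subfamily $\U$ that is upward closed in $\FF$ and contains exactly one set of each complementary pair. The formulas
\begin{equation}\label{eq:or}
\varphi_\U(A)=\{x\in X:x^{-1}A\in\U\},\qquad \U_\varphi=\{A\in\FF:1\in\varphi(A)\}
\end{equation}
are mutually inverse bijections between orientations and morphisms. Orientations are linked, and those of $\PP(X)$ are the maximal linked systems. Hence each linked subfamily of $\FF$ lies in an orientation of $\FF$.

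\begin{theorem}[{\cite[4.1, 4.4, 4.9]{BG}}]\label{t:rep}
The map $\U\mapsto\varphi_\U$ is a topological isomorphism of $\lambda(X)$ onto $\EE$. Every morphism on an admissible family extends to an element of $\EE$.
\end{theorem}

From now on we identify $\lambda(X)$ with $\EE$. By \cite[Chapters 1, 2]{HS}, minimal left ideals of $\EE$ exist, and each has the form $\EE e$ for an idempotent $e$. Such idempotents are called \emph{minimal}. The corresponding sets $\HH_e=e\EE e$ are the maximal subgroups of the minimal ideal.

Our source of orientations is a version of the ultrafilter theorem for poc sets \cite{Rol}. For finite sets it is the criterion of 2-satisfiability from \cite{APT}.

\begin{lemma}\label{l:sat}
Let $P$ be a set with an involution $*$ and a preorder $\preceq$ such that $a\preceq b$ implies $b^*\preceq a^*$. Suppose that no $a\in P$ satisfies $a\preceq a^*\preceq a$. Then some upward closed set $U\subset P$ contains exactly one element of each pair $\{a,a^*\}$.
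\end{lemma}

\begin{proof}
Choose a maximal set $U$ such that $a\not\preceq b^*$ for all $a,b\in U$. It contains at most one element of each pair. Suppose that it contains neither $a$ nor $a^*$. By maximality, $c\preceq a\preceq b^*$ for some $b\in U\cup\{a\}$ and $c\in U\cup\{a^*\}$. The case $b,c\in U$ contradicts the choice of $U$, and the case $b=a$, $c=a^*$ contradicts the hypothesis. If $b=a$ and $c\in U$, then $c\preceq a\preceq a^*\preceq c^*$. If $c=a^*$ and $b\in U$, then $b\preceq a^*\preceq a\preceq b^*$. Both are impossible. Finally, if $a\in U$ and $a\preceq b$, then $b^*\notin U$, so $b\in U$.
\end{proof}

\section{Rigid 2-cogroups}\label{s:rigid}

In this section we single out the 2-cogroups that contribute to the minimal ideal. We begin with some notions from \cite{BG}.

A \emph{2-cogroup} is a set $K=K^\pm\setminus H$, where $K^\pm$ is a subgroup of $X$ and $H$ is a subgroup of index 2 in $K^\pm$; then $H=KK$. It is \emph{maximal} if no other 2-cogroup contains it. Its \emph{characteristic group} is $\HH(K)=\Stab(K)/KK$, where $\Stab(K)=\{x\in X:xKx^{-1}=K\}$.

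A set $A\subset X$ is \emph{twin} if $\Fix^-(A)=\{x\in X:xA=A^c\}$ is non-empty. In that case $K=\Fix^-(A)$ is a 2-cogroup, $KK$ is the stabilizer of $A$, and $\Fix^-(xA)=xKx^{-1}$. Put $\TT_K=\{A\subset X:\Fix^-(A)=K\}$. The group $\Stab(K)$ acts on $\TT_K$. We write $[\TT_K]$ for the set of orbits and $\End(\TT_K)$ for the semigroup of $\Stab(K)$-equivariant self-maps of $\TT_K$, with the topology of pointwise convergence.

\begin{theorem}[{\cite[8.3, 12.1, 12.3, 14.1--14.6]{BG}}]\label{t:BG}
Let $K$ be a maximal 2-cogroup in any group $X$.
\begin{enumerate}
\item $\HH(K)$ is isomorphic to one of the groups $C_{2^k}$, $Q_{2^k}$, $k\le\infty$.
\item $\TT_K$ is homeomorphic to $2^{X/K^\pm}$, the cardinal $|[\TT_K]|$ is a power of $2$, and $f(\TT_K)\subset\TT_K$ for all $f\in\EE$.
\item The minimal left ideals of $\End(\TT_K)$ are homeomorphic to $\TT_K$ and algebraically isomorphic to $\HH(K)\times[\TT_K]$, with the left zero multiplication on $[\TT_K]$.
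\item At least one of these ideals is a topological semigroup if and only if $\HH(K)$ is finite. All of them are topological semigroups if and only if $KK$ has finite index in $X$.
\end{enumerate}
\end{theorem}

\begin{definition}
For a 2-cogroup $K$ and $g\in X$ let $S(K,g)$ be the subsemigroup of $X$ generated by $KK\cup\{g\}\cup Kg^{-1}K$. We call $K$ \emph{rigid} if $S(K,g)$ meets $K$ for every $g\in X\setminus KK$.
\end{definition}

The family $\R$ of rigid 2-cogroups is invariant under conjugation. We fix a subfamily $\wR\subset\R$ that meets each conjugacy class exactly once, and for a group $G$ we put
$$q(X,G)=|\{K\in\wR:\HH(K)\cong G\}|.$$

\begin{proposition}\label{p:rigid}
Let $K$ be a 2-cogroup in $X$.
\begin{enumerate}
\item If $K$ is rigid, then $K$ is maximal.
\item $K$ is rigid if and only if, for every $A\subset X$ with $K\subset\Fix^-(A)$, the inclusion $gA\subset A$ implies $g\in KK$.
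\end{enumerate}
\end{proposition}

\begin{proof}
1. If a 2-cogroup $K'$ properly contains $K$, take $g\in K'K'\setminus KK$. Then $S(K,g)\subset K'K'$ misses $K$.
\smallskip

2. Let $K\subset\Fix^-(A)$ and $gA\subset A$. Then $g^{-1}A^c\subset A^c$, so all generators of $S(K,g)$ map $A$ into $A$. No element of $K$ does so. If $K$ is rigid, this gives $g\in KK$.

Conversely, suppose that $S=S(K,g)$ misses $K$ for some $g\notin KK$. Fix $k\in K$. The anti-automorphism $s\mapsto ks^{-1}k^{-1}$ sends the generators of $S$ into $S$, whence $kS^{-1}k^{-1}\subset S$. On the set of cosets $KKx$ put $(KKx)^*=KKkx$, and let $KKx\preceq KKy$ mean that $yx^{-1}\in S$. The involution reverses this preorder, and no coset $p$ satisfies $p\preceq p^*$. Let $A$ be the union of the cosets in the set $U$ given by Lemma~\ref{l:sat}. Then $K\subset\Fix^-(A)$ and $gA\subset A$.
\end{proof}

\begin{example}
A maximal 2-cogroup need not be rigid. In $X=\mathrm{PSL}_2(\mathbb R)$ let $K$ consist of the maps $z\mapsto-c/z$, $c>0$. The normalizer $K^\pm$ of the diagonal subgroup is a maximal subgroup of the simple group $X$, so $K$ is maximal. For $g:z\mapsto z+1$ all elements of $S(K,g)$ map the ray $(0,\infty)$ into itself, and hence $S(K,g)$ misses $K$.
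\end{example}

\section{The image of a minimal idempotent}\label{s:core}

In this and the next three sections $e$ is a minimal idempotent of $\EE$. We study the admissible families
$$\CC=e(\PP(X))\quad\text{and}\quad\CC^\circ=\CC\setminus\{\emptyset,X\}.$$
The group $\HH_e$ acts on $\CC$ by order automorphisms that commute with left shifts and complementation.

By a \emph{coarsening} of an admissible family $\FF$ we mean a preorder $\preceq$ on $\FF$ which contains the inclusion relation and for which $A\preceq B$ implies $B^c\preceq A^c$ and $xA\preceq xB$ for all $x\in X$. It is \emph{consistent} if no $A\in\FF$ satisfies $A\preceq A^c\preceq A$.

\begin{lemma}\label{l:core}
Let $\FF\subset\CC$ be an admissible family.
\begin{enumerate}
\item For every $\varphi\in\Mor(\FF)$ there is $h\in\HH_e$ with $e\circ\varphi=h|\FF$. In particular, $\varphi(A)\subset\varphi(B)$ implies $A\subset B$.
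\item Inclusion is the only consistent coarsening of $\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Extend $\varphi$ to $f\in\EE$ and put $h=efe$.
\smallskip

2. Given a consistent coarsening $\preceq$, Lemma~\ref{l:sat} yields an orientation $\U$ of $\FF$ that is upward closed for $\preceq$. By (\ref{eq:or}), $A\preceq B$ implies $\varphi_\U(A)\subset\varphi_\U(B)$, and then $A\subset B$ by the first item.
\end{proof}

We call a set $A\subset X$ \emph{2-large} if $A\cup xA=X$ for some $x\in X$. This condition can be written as $A^c\subset xA$, so morphisms preserve it. A set $A\in\CC^\circ$ is \emph{isolated} if it is comparable with no other member of $\CC^\circ$. Let $\II$ be the family of isolated sets, and put
$$\DD=\CC^\circ\setminus\II.$$
Both families are admissible and $\HH_e$-invariant. The first item below is an analogue of the flipping lemma of Caprace and Sageev \cite{CS}.

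\begin{lemma}\label{l:anti}
\begin{enumerate}
\item Every set $A\in\CC^\circ$ is 2-large.
\item Every admissible antichain $\FF\subset\CC^\circ$ is contained in $\II$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Otherwise the shifts of $A^c$ form a linked family. For a maximal linked system $\U$ containing it we get $\varphi_\U(A^c)=X=\varphi_\U(X)$. Lemma~\ref{l:core}(1) then gives $A^c=X$, a contradiction.
\smallskip

2. Let $A\in\FF$, $B\in\CC^\circ$ and $B\subset A$. By the first item, $A^c\subset B^c\subset xB\subset xA$ for some $x\in X$. The outer terms belong to the antichain $\FF$, so they are equal and $B=A$. The case $A\subset B$ follows by taking complements.
\end{proof}

The next theorem is the key step of the paper.

\begin{theorem}\label{t:fix}
We have $h(A)=A$ for all $h\in\HH_e$ and $A\in\DD$.
\end{theorem}

\begin{proof}
For $A,B\in\DD$ let $A\preceq B$ mean that $h^n(A)\subset B$ for some $n\in\IZ$. This is a coarsening of $\DD$ with $A\preceq h(A)\preceq A$. By Lemma~\ref{l:core}(2), it is enough to show that it is consistent.

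Suppose that $h^k(A)\subset A^c$ and $h^l(A^c)\subset A$ for some $A\in\DD$ and $k,l\in\IZ$. Taking complements and applying $h^{-k}$ and $h^{-l}$, respectively, we get $h^{-k}(A)\subset A^c$ and $h^{-l}(A^c)\subset A$. Therefore
$$h^{k+l}(A)\subset h^l(A^c)\subset A\quad\text{and}\quad h^{-k-l}(A)\subset A.$$
It follows that $h^l(A^c)=A$. Thus $A$ belongs to the admissible family
$$\FF=\{B\in\DD:h^l(B)=B^c\}.$$
This family is an antichain, because $h^l$ preserves inclusions and complementation reverses them. By Lemma~\ref{l:anti}(2) the set $A$ is isolated, which contradicts $A\in\DD$.
\end{proof}

It remains to identify the isolated sets. Put $\TT_\R=\bigcup_{K\in\R}\TT_K$.

\begin{proposition}\label{p:isol}
\begin{enumerate}
\item $\II=\CC\cap\TT_\R$.
\item The admissible family $\TT_\R$ is an antichain.
\end{enumerate}
\end{proposition}

\begin{proof}
1. If $A\in\CC\cap\TT_\R$, then its orbit $[A]=\{xA:x\in X\}$ is an admissible antichain by Proposition~\ref{p:rigid}(2). Hence $A\in\II$ by Lemma~\ref{l:anti}(2).

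Conversely, let $A\in\II$. An inclusion $A^c\subset xA$, provided by Lemma~\ref{l:anti}(1), must be an equality. So $A$ is twin and $[A]$ is an admissible antichain. Let $K=\Fix^-(A)$ and take any $B\subset X$ with $K\subset\Fix^-(B)$. The stabilizer $KK$ of $A$ fixes $B$, so $xA\mapsto xB$ is a well-defined morphism on $[A]$. If $gB\subset B$, then $gA\subset A$ by Lemma~\ref{l:core}(1), whence $gA=A$ and $g\in KK$. By Proposition~\ref{p:rigid}(2), $K$ is rigid.
\smallskip

2. Let $A\subset B$ be members of $\TT_\R$. By Theorem~\ref{t:BG}(2), applying $e$ does not change their 2-cogroups. So the sets $e(A)\subset e(B)$ are isolated and therefore equal, and $\Fix^-(A)=\Fix^-(B)$. For an element $k$ of this 2-cogroup we get $A^c=kA\subset kB=B^c$. Thus $A=B$.
\end{proof}

\section{Minimal left ideals of superextensions of arbitrary groups}\label{s:main}

We can now describe the minimal left ideals of $\lambda(X)$. Endow the compact Hausdorff space
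$$\Pi(X)=\Mor(\DD)$$
with the left zero multiplication. Up to homeomorphism it does not depend on $e$. Indeed, let $e'$ be another minimal idempotent, with image $\CC'$. Then $ee'|\CC$ and $e'e|\CC'$ are automorphisms, so $e'$ maps $\CC$ isomorphically onto $\CC'$.

The space $\Pi(X)$ is a singleton if and only if $\DD=\emptyset$. For if $A\in\DD$, then the orientations $\{B\in\DD:x\in B\}$ for $x\in A$ and for $x\notin A$ are different.

\begin{theorem}\label{t:main}
For an arbitrary group $X$ consider the continuous homomorphism
$$\rho:\EE\to\prod_{K\in\wR}\End(\TT_K),\qquad\rho(f)=(f|\TT_K)_{K\in\wR}.$$
\begin{enumerate}
\item The homomorphism $\rho$ is surjective.
\item For a minimal left ideal $\LL=\EE e$, each $\LL_K=\End(\TT_K)\circ(e|\TT_K)$ is a minimal left ideal of $\End(\TT_K)$, and
$$\Psi:\LL\to\Pi(X)\times\prod_{K\in\wR}\LL_K,\qquad\Psi(f)=(f|\DD,\rho(f)),$$
is a topological isomorphism.
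\item Every family of minimal left ideals $\LL_K\subset\End(\TT_K)$, $K\in\wR$, arises in this way.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Given $f_K\in\End(\TT_K)$, $K\in\wR$, define a function $\varphi$ on $\TT_\R$ by $\varphi(xA)=xf_K(A)$ for $x\in X$, $K\in\wR$ and $A\in\TT_K$. It is well defined, since $xA=yB$ with $A,B\in\TT_K$ forces $y^{-1}x\in\Stab(K)$. It commutes with complementation because $K\subset\Stab(K)$, and it is monotone by Proposition~\ref{p:isol}(2). Any extension $f\in\EE$ of $\varphi$ has $\rho(f)=(f_K)_{K\in\wR}$.
\smallskip

2. By the first item $\rho(\LL)=\prod_K\LL_K$. Each $\LL_K$ is minimal, being the image of a minimal left ideal under a surjective homomorphism.

For $f,g\in\LL$ we have $fg=f\circ(ege)$. By Theorem~\ref{t:fix} this gives $fg|\DD=f|\DD$, so $\Psi$ is a homomorphism.

A function $f=fe\in\LL$ is determined by its values on $\CC^\circ=\DD\cup\II$. By Proposition~\ref{p:isol}(1), its values on $\II$ are determined by $\rho(f)$. So $\Psi$ is injective.

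To prove surjectivity, take $\varphi\in\Pi(X)$ and $g\in\LL$. No member of $\DD$ is comparable with a member of $\II$, so $\varphi\cup(g|\II)$ is a morphism on $\CC^\circ$. Extend it to $f\in\EE$. Since $e(\TT_\R)\subset\II$, we obtain $\Psi(fe)=(\varphi,\rho(ge))=(\varphi,\rho(g))$.

As a continuous bijection of compact Hausdorff spaces, $\Psi$ is a homeomorphism.
\smallskip

3. The left ideal $\rho^{-1}(\prod_K\LL_K)$ contains a minimal left ideal. The image of the latter in $\End(\TT_K)$ is a left ideal contained in $\LL_K$, so it equals $\LL_K$.
\end{proof}

\begin{corollary}\label{c:main}
Let $X$ be any group.
\begin{enumerate}
\item Every minimal left ideal of $\lambda(X)$ is algebraically isomorphic to the product $Z\times\prod_{K\in\wR}\HH(K)\cong Z\times\Gamma(X)$, where $Z=\Pi(X)\times\prod_{K\in\wR}[\TT_K]$ has the left zero multiplication. It is homeomorphic to $\Pi(X)\times\prod_{K\in\wR}2^{X/K^\pm}$.
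\item Every maximal subgroup of the minimal ideal is algebraically isomorphic to $\Gamma(X)$. The isomorphism is topological if all $\HH(K)$, $K\in\R$, are finite.
\item Some minimal left ideal of $\lambda(X)$ is a topological semigroup if and only if all $\HH(K)$, $K\in\R$, are finite.
\item All minimal left ideals of $\lambda(X)$ are topological semigroups if and only if all subgroups $KK$, $K\in\R$, have finite index in $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{t:main} and \ref{t:BG}. For (2), note that $\Psi$ maps $\HH_e=e\LL$ onto $\{e|\DD\}\times\prod_K(e|\TT_K)\LL_K$, and $(e|\TT_K)\LL_K\cong\HH(K)$. For (3) and (4), note that the multiplication of $\Pi(X)$ is continuous.
\end{proof}

Item (4) answers the non-metrizable version of \cite[Problem 6.2]{BG3} for all groups. The twinic case is \cite[Proposition 18.9]{BG}.

\section{Weakly twinic groups}\label{s:weak}

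In this section we find the exact range of the description given in \cite{BG}. An \emph{odd cycle} is a sequence of sets $A_0,\dots,A_{2n}$, not necessarily distinct, such that $A_i\cap A_{i+1}=\emptyset$ for all $i$ modulo $2n+1$.

\begin{definition}
A group is \emph{weakly twinic} if it has no odd cycle of 2-large subsets.
\end{definition}

\begin{lemma}\label{l:odd}
Every non-empty admissible family $\FF\subset\DD$ contains an odd cycle.
\end{lemma}

\begin{proof}
Consider the graph on $\FF$ whose edges join disjoint sets. Let $A\preceq B$ mean that $A$ and $B$ are connected by a walk of even length. Each $A$ is adjacent to $A^c$, and for $A\subset B$ the sequence $A,B^c,B$ is a walk. Hence $\preceq$ is a coarsening. If there is no odd cycle, it is consistent, and so it coincides with inclusion by Lemma~\ref{l:core}(2). As $\preceq$ is symmetric, $\FF$ is then an antichain, contrary to Lemma~\ref{l:anti}(2).
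\end{proof}

Let $\wK$ contain one member of each conjugacy class of maximal 2-cogroups.

\begin{theorem}\label{t:weak}
The following properties of a group $X$ are equivalent:
\begin{enumerate}
\item $X$ is weakly twinic;
\item $\Pi(X)$ is a singleton;
\item the restriction homomorphism $\EE\to\prod_{K\in\wK}\End(\TT_K)$ maps every minimal left ideal isomorphically onto a minimal left ideal.
\end{enumerate}
They imply that all maximal 2-cogroups of $X$ are rigid.
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ By Lemmas~\ref{l:anti}(1) and \ref{l:odd}, $\DD$ is empty.
\smallskip

$(2)\Ra(1)$ The function $e$ sends an odd cycle of 2-large sets to an odd cycle $(B_i)$ of 2-large sets. These are non-empty and consecutive ones are disjoint, so they lie in $\CC^\circ=\II$. Then $B_{i+1}=B_i^c$ for all $i$, which is impossible for a cycle of odd length.
\smallskip

$(2)\Ra(3)$ For a maximal 2-cogroup $K$ and $A\in\TT_K$ we have $e(A)\in\TT_K\cap\II$. So $K$ is rigid by Proposition~\ref{p:isol}(1), and Theorem~\ref{t:main} applies with $\wR=\wK$.
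\smallskip

$(3)\Ra(2)$ Let $K\in\wK$. Complementation belongs to $\End(\TT_K)$, and the image of $\EE e$ is a left ideal. Hence some $f\in\EE$ satisfies $f(A)=e(A)^c$ for all $A\in\TT_K$. If $A\in\TT_K$ and $gA\subset A$, then applying $e$ and $f$ we get $g\,e(A)=e(A)$, so $g\in KK$. As $K$ is maximal, Proposition~\ref{p:rigid}(2) shows that it is rigid. Thus the homomorphism in (3) is $\rho$. By Theorem~\ref{t:main}(2), it is injective on $\EE e$ only if $\Pi(X)$ is a singleton.
\end{proof}

We turn to permanence properties. For a subgroup $Y\subset X$, a \emph{transversal} is a set $S$ meeting each coset $Yx$ in one point. The map $A\mapsto AS$ is then a $Y$-equivariant embedding of the Boolean algebra $\PP(Y)$ into $\PP(X)$.

\begin{theorem}\label{t:perm}
\begin{enumerate}
\item Subgroups of twinic groups are twinic.
\item Twinic groups are weakly twinic.
\item The class of weakly twinic groups is closed under subgroups, quotients, directed unions and extensions.
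\end{enumerate}
\end{theorem}

\begin{proof}
1. If an ideal $\I$ witnesses that $X$ is twinic and $S$ is a transversal for $Y$, then the ideal $\{A\subset Y:AS\in\I\}$ witnesses that $Y$ is twinic.
\smallskip

2. Let $A,B$ be disjoint sets with $A^c\subset yA$ and $B^c\subset xB$. Then $x^{-1}A\subset B\subset A^c\subset yA$, so $B=A^c$ modulo the ideal $\I$ witnessing that $X$ is twinic. An odd cycle of 2-large sets would thus give $A_0=A_0^c$ modulo $\I$, that is, $X\in\I$.
\smallskip

3. An odd cycle of 2-large sets in a subgroup or a quotient lifts to the whole group by $A\mapsto AS$ or by taking preimages. In the other direction, let $(A_i)$ be an odd cycle in $X$ with $A_i\cup x_iA_i=X$. Its trace on any subgroup containing all $x_i$ is an odd cycle of 2-large subsets of that subgroup. This handles directed unions.

Now let $N$ be a normal subgroup of $X$ such that $N$ and $X/N$ are weakly twinic. For $A,B\in\DD$ let $A\preceq B$ mean that $nA\subset B$ for some $n\in N$. This is a coarsening. Each member $A$ of the admissible family $\FF=\{A\in\DD:A\preceq A^c\preceq A\}$ satisfies $A\cup nA=X$ for some $n\in N$. Taking traces on $N$, we see that $\FF$ contains no odd cycle, so $\FF=\emptyset$ by Lemma~\ref{l:odd}. Thus $\preceq$ is consistent, and Lemma~\ref{l:core}(2) gives $nA=A$ for all $n\in N$ and $A\in\DD$. The members of $\DD$ are therefore preimages of 2-large subsets of $X/N$. Hence $\DD$ contains no odd cycle and is empty.
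\end{proof}

\section{The cardinality of the space $\Pi(X)$}\label{s:card}

In this section we measure the new factor for groups with free subgroups and for countable groups.

\begin{theorem}\label{t:big}
Suppose that $X$ has a non-abelian free subgroup of cardinality $\kappa$.
\begin{enumerate}
\item $|\Pi(X)|\ge2^{2^\kappa}$. In particular, $X$ is not weakly twinic.
\item No minimal left ideal of $\lambda(X)$ is homeomorphic to a Cantor cube.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a free subgroup $F$ with basis $\{x_i\}_{i\in\kappa}$ and a transversal $S$ for it. Let $B_i$ be the set of reduced words beginning with $x_i^{\pm1}$. These sets are pairwise disjoint and $B_i\cup x_iB_i=F$. For $I\subset\kappa$ put $A_I=e(\bigcup_{i\in I}B_iS)$. The map $I\mapsto A_I$ preserves inclusion and disjointness, and $A_I$ is 2-large, hence non-empty, if $I\ne\emptyset$. So this map is strictly increasing, and $A_I\in\DD$ whenever $\emptyset\ne I\ne\kappa$.
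\smallskip

1. For each of the $2^{2^\kappa}$ ultrafilters $p$ on $\kappa$ the linked family $\{A_I:\kappa\ne I\in p\}$ lies in an orientation of $\DD$. Distinct ultrafilters have disjoint members and hence give distinct orientations.
\smallskip

2. The clopen subsets $\{f\in\EE e:1\in f(A)\}$ of $\EE e$ increase strictly with $A\in\CC$, as the functions $f:B\mapsto e(B)x^{-1}$, $x\in X$, show. So $\EE e$ has an uncountable chain of clopen sets. A Cantor cube has no such chain, since its Haar measure is strictly monotone and rational-valued on clopen sets.
\end{proof}

We shall use the open graph dichotomy \cite{Feng}, a theorem of ZFC: an open graph on a Polish space either has a complete subgraph of cardinality $\cc$, or its vertex set is a countable union of sets spanning no edge.

\begin{theorem}\label{t:count}
If $X$ is countable, then $|\Pi(X)|\in\{1,\cc,2^{\cc}\}$.
\end{theorem}

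\begin{proof}
Assume that $\DD\ne\emptyset$. First we show that $|\Pi(X)|\ge\cc$. Otherwise the compact space $\Pi(X)$ is scattered. Its last non-empty Cantor--Bendixson derivative is finite and invariant under the homeomorphisms $\varphi\mapsto\varphi(\cdot)x$, $x\in X$. So all values of some $\varphi\in\Pi(X)$ are unions of cosets of one normal subgroup $N$ of finite index. Then $\varphi$ turns an odd cycle in $\DD$ into an odd cycle of 2-large subsets of $X/N$. This is impossible, because finite groups are twinic.

Write $A^0=A$ and $A^1=A^c$.

\begin{claim}
There is a Polish topology on $\DD$ in which the four relations $A^i\subset B^j$, $i,j\in\{0,1\}$, are closed.
\end{claim}

\begin{proof}
Let $\Omega=X\times\{0,1\}^2$, and for $A\subset X$ put $\tau(A)=\{(x,i,j)\in\Omega:xA^i\subset A^j\}$. Clearly $\tau(A)\subset\tau(e(A))$. If $\tau(A)\subset\tau(B)$, then $xA^i\mapsto xB^i$ is a well-defined morphism on the admissible family generated by $A$. So Lemma~\ref{l:core}(1) and Theorem~\ref{t:fix} show that
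\begin{equation}\label{eq:type}
\text{if }A\in\DD\text{ and }\tau(A)\subset\tau(B),\text{ then }e(B)=A.
\end{equation}
In particular, $\tau$ is injective on $\DD$.

The set $\{(t,B):t\subset\tau(B)\}$ is closed in $\PP(\Omega)\times\PP(X)$. Hence its projection $\mathcal T\subset\PP(\Omega)$ is compact. We claim that $\tau(\DD)$ consists of those $t\in\mathcal T$ for which
\begin{itemize}
\item[(a)] $t\cup\{\omega\}\notin\mathcal T$ for all $\omega\in\Omega\setminus t$;
\item[(b)] neither $(1,0,1)$ nor $(1,1,0)$ belongs to $t$;
\item[(c)] $(x^{-1},j,i)\notin t$ for some $(x,i,j)\in t$.
\end{itemize}
For $t=\tau(A)$, condition (b) says that $A\notin\{\emptyset,X\}$, and (c) says that the admissible family generated by $A$ is not an antichain. By Lemma~\ref{l:anti}(2), these two conditions characterize $\DD$ inside $\CC$. If $A\in\DD$, then $\tau(A)$ satisfies (a) by (\ref{eq:type}). Conversely, if $t\subset\tau(B)$ satisfies (a), then $t=\tau(e(B))\in\tau(\CC)$.

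Thus $\tau(\DD)$ is a $G_\delta$-subset of $\PP(\Omega)$, and we transfer its Polish topology to $\DD$. By (\ref{eq:type}), sets $A,B\in\DD$ satisfy $A^i\subset B^j$ if and only if there are $U,V\subset X$ with $\tau(A)\subset\tau(U)$, $\tau(B)\subset\tau(V)$ and $U^i\subset V^j$. By the compactness of $\PP(X)^2$, this is a closed condition on $(\tau(A),\tau(B))$.
\end{proof}

Say that $A,B\in\DD$ \emph{cross} if all four sets $A^i\cap B^j$ are non-empty. By the claim, crossing is an open graph. If there are $\cc$ pairwise crossing sets, then replacing any of them by their complements we get $2^{\cc}$ linked families, and these lie in distinct orientations. As $|\DD|\le\cc$, this gives $|\Pi(X)|=2^{\cc}$.

Otherwise $\{A\in\DD:1\notin A\}=\bigcup_{n\in\IN}\DD_n$, where no two members of $\DD_n$ cross. Any two members of $\DD_n$ are then comparable or disjoint. So the trace of an orientation on $\DD_n$ is a chain, upward closed in $\DD_n$. A chain of subsets of a countable set has a countable coinitial subfamily, and hence there are at most $\cc$ possible traces. An orientation is determined by its traces, so $|\Pi(X)|\le\cc^{\aleph_0}=\cc$.
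\end{proof}

Since $|\Pi(X)|\le2^{2^{|X|}}$, Theorems~\ref{t:BG}(2), \ref{t:weak}, \ref{t:big} and \ref{t:count} give:

\begin{corollary}\label{c:card}
The left zero semigroup $Z$ of Corollary~\ref{c:main} has cardinality $2^m$ for some cardinal $m$ if $X$ is countable, or weakly twinic, or has a non-abelian free subgroup of cardinality $|X|$.
\end{corollary}

\section{Some examples}\label{s:ex}

\subsection{The free groups}
For a non-abelian free group all the invariants take their largest possible values.

\begin{theorem}\label{t:free}
Let $F$ be a non-abelian free group of cardinality $\kappa$. Every minimal left ideal of $\lambda(F)$ is algebraically isomorphic to
$$Z\times\Big(\prod_{1\le k\le\infty}C_{2^k}\times\prod_{3\le k\le\infty}Q_{2^k}\Big)^{2^\kappa},$$
where $Z$ is the left zero semigroup of cardinality $2^{2^\kappa}$.
\end{theorem}

\begin{proof}
The value of $|Z|$ follows from Theorem~\ref{t:big} and $|\lambda(F)|\le2^{2^\kappa}$. Let $G$ be one of the groups $C_{2^k}$, $Q_{2^k}$. Since $F$ has only $2^\kappa$ subsets, it suffices to prove that $q(F,G)\ge2^\kappa$.

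Write a basis of $F$ as $\{a\}\sqcup B$ and fix $b\in B$. The normal closure $N$ of $B$ is freely generated by the elements $a^iya^{-i}$, where $y\in B$ and $i\in\IZ$. Define epimorphisms $\chi:N\to G$ as follows. Put $\chi(b)=-1$ and $\chi(a^iba^{-i})=1$ for $i<0$. Split the remaining free generators into a countably infinite part, which is mapped onto $G$ in a fixed way, and a part of cardinality $\kappa$, which is mapped arbitrarily to $\{1,-1\}$. This produces $2^\kappa$ distinct 2-cogroups $K=\chi^{-1}(-1)$, with $KK=\ker\chi$.

The subgroup $\Stab(K)$ contains $N$ but no $a^i$ with $i<0$. Hence $\Stab(K)=N$ and $\HH(K)\cong G$, and $K$ has only countably many conjugates. It remains to check that $K$ is rigid.

Every element of $N\setminus KK$ has a positive power in $K$. So it is enough to find such an element in $S(K,g)$ for each $g\notin N$. As $g\notin\Stab(K)$, one of the sets $gKg^{-1}$, $g^{-1}Kg$ is not contained in $K$. Therefore one of the sets $gKg^{-1}K$, $Kg^{-1}Kg$ is not contained in $KK$. Both lie in $N\cap S(K,g)$.
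\end{proof}

\subsection{A non-twinic product of twinic groups}
Golan \cite[Theorem 2.3]{Gol} constructed a torsion-by-abelian group $Y$ with Tarski number 5; see also \cite[Theorem 3 and Appendix B]{EGS}. In terms of left shifts, $Y$ has pairwise disjoint subsets $P_1,P_2,W_1,W_2,W_3$ and elements $a,h_1,h_2,h_3$ such that
$$Y=P_1\cup aP_2=h_1W_1\cup h_2W_2\cup h_3W_3.$$
Put $W=W_1\cup W_2\cup W_3$. From $W\cup P_2\subset aP_2$ we get $a^{-n}W\subset P_2$ for all $n\ge1$. So the sets $a^nW$, $n\in\IZ$, are pairwise disjoint, while three shifts of $W$ cover $Y$. The group $Y$ has periodic commutators and hence is twinic.

In the unrestricted wreath product $Y^\IZ\rtimes\langle\sigma\rangle$, where $\sigma$ is the shift of coordinates, consider the normal subgroup $N$ of finitely supported sequences and the sequence $t=(a^{(-1)^i})_{i\in\IZ}$. Then $\sigma t\sigma^{-1}=t^{-1}$. Put
$$G_0=N\langle t\rangle,\qquad G=G_0\rtimes\langle\sigma\rangle,$$
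and let $\deg:G\to\IZ$ be the exponent of $\sigma$.

\begin{theorem}\label{t:product}
\begin{enumerate}
\item The group $G$ is twinic.
\item The group $Y\times G$ is weakly twinic but not twinic.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $M$ be a minimal non-empty closed $G$-invariant subset of $\beta(G)$.

\begin{claim}\label{cl:rec}
If $U\subset M$ is clopen, $\deg g$ is even and non-zero, and $gU\subset U$, then $gU=U$.
\end{claim}

\begin{proof}
Suppose that the open set $O=U\setminus gU$ is non-empty. Its shifts $g^nO$, $n\in\IZ$, are pairwise disjoint. The subgroup $G_1$ of elements of even degree is abelian modulo $N$, so $N\langle g\rangle\lhd G_1\lhd G$. In a minimal compact flow, the union of the minimal sets of a normal subgroup is invariant and hence dense. Using this twice, we find a minimal $N\langle g\rangle$-set $M'\subset M$ that meets $O$.

By minimality and compactness there are a finite set $E\subset N$ and $r\in\IN$ such that $Ep$ meets $O'=\bigcup_{|j|\le r}g^jO$ for every $p\in M'$. Let $n=|E|$, and for $0\le i\le n$ put
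$$O_i=g^{ik}O',\qquad E_i=g^{ik}Eg^{-ik}.$$
Then $E_ip$ meets $O_i$ for every $p\in M'$. Conjugation by $g$ translates supports by a non-zero amount. So we can choose $k>2r$ so large that elements of distinct sets $E_i$ commute. The sets $O_i$ are pairwise disjoint.

Fix $p\in M'$ and choose $f_i\in E_i$ uniformly and independently. Conditioning on all $f_j$ with $j\ne i$, we see that $f_0\cdots f_np\in O_i$ with probability at least $1/n$. These $n+1$ events are disjoint, a contradiction.
\end{proof}

The map $A\mapsto\bar A\cap M$ is an equivariant Boolean homomorphism. Its kernel witnesses that $G$ is twinic, provided that $xU\subset M\setminus U\subset yU$ implies $xU=yU$ for clopen $U\subset M$. These inclusions show that all four elements $y^{\pm1}x^{\pm1}$ map $U$ into $U$. Put
$$g=\begin{cases}(y^{-1}x)(y^{-1}x)&\text{if }\deg x\ne\deg y,\\ (y^{-1}x)(yx)&\text{if }\deg x=\deg y\ne0,\\ (y^{-1}x)(yx^{-1})&\text{if }\deg x=\deg y=0.\end{cases}$$
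Then $gU\subset y^{-1}xU\subset U$. In the first two cases $gU=U$ by Claim~\ref{cl:rec}. In the third case $g\in N$ and its coordinates are commutators of $Y$, so $g$ has finite order and again $gU=U$. Hence $xU=yU$.
\smallskip

2. The product is weakly twinic by Theorem~\ref{t:perm}. Let $\pi:G_0\to Y$ be the projection onto the zeroth coordinate, and put $V=\pi^{-1}(W)\langle\sigma\rangle$. The sets $t^nV$ are pairwise disjoint, and finitely many left shifts of $W\times V$ cover $Y\times G$.

The elements $u=(1,t)$ and $s=(a,\sigma)$ satisfy $sus^{-1}=u^{-1}$ and generate the subgroup $B=\{u^is^j:i,j\in\IZ\}$. If $(i,j)\ne(0,0)$, then $u^is^j(W\times V)$ is disjoint from $W\times V$: look at the first coordinate if $j\ne0$, and at the second if $j=0$. So $W\times V$ is contained in a transversal $S$ for $B$. The set
$$A_0=\{u^is^j:j\text{ even},\ i\ge0\}\cup\{u^is^j:j\text{ odd},\ i>0\}$$
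satisfies $sA_0=B\setminus A_0$ and $uA_0\subset A_0\setminus\{1\}$. For $A=A_0S$ we get $suA\subset A^c=sA$. An ideal witnessing that $Y\times G$ is twinic would thus contain $A\setminus uA\supset S\supset W\times V$, and hence the whole group.
\end{proof}

\subsection{A group without free subgroups that is not weakly twinic}
In view of Theorems~\ref{t:perm} and \ref{t:big}, one might expect free subgroups to be the only obstruction to being weakly twinic. They are not.

\begin{theorem}\label{t:monster}
There is a finitely generated group $X$ that is not weakly twinic and whose proper 2-generated subgroups are all cyclic. In particular, $X$ contains no copy of $F_2$.
\end{theorem}

The proof follows Ol'shanskii's scheme of successive hyperbolic quotients \cite{Ol}. We use standard hyperbolic geometry \cite[III.H, III.$\Gamma$]{BH} and the torsion-free case of a theorem of Minasyan. Quotient groups carry the word metrics given by the images of the generators.

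\begin{theorem}[{\cite[Theorem 1]{Min}}]\label{t:min}
Let $H$ be a non-elementary subgroup of a torsion-free hyperbolic group $G$. Let $Q\subset G$ be a quasiconvex set that is \emph{small relative to} $H$, which means that $H\not\subset P_1Q^{-1}QP_2$ for all finite $P_1,P_2\subset G$. Then there is an epimorphism of $G$ onto a torsion-free hyperbolic group that is isometric on $Q$ and surjective on $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:monster}]
Let $F$ be the free group with basis $x_i$, $i\in\IZ/5\IZ$. Call a word $x_{i_1}^{\pm1}\cdots x_{i_n}^{\pm1}$, $n\ge0$, \emph{legal} if $i_{k+1}-i_k=\pm1$ for all $k$. Legal words are reduced, and their set $S$ is closed under taking inverses and subwords. The set $Q=SS$ is closed under taking prefixes of reduced words.

\begin{claim}\label{cl:pent}
If a homomorphism $\phi:F\to X$ is injective on $S$, then $X$ is not weakly twinic.
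\end{claim}

\begin{proof}
On $X\times(\IZ/5\IZ)\times\{+,-\}$ let $*$ change the sign, and let $\preceq$ be generated by the arrows
$$(g,i,+)\to(g,i\pm1,-),\qquad(g,i,-)\to(\phi(x_i)^{\pm1}g,i,+).$$
The involution reverses arrows. There is no directed cycle, since it would give a non-empty legal word in $\ker\phi$. Take $U$ from Lemma~\ref{l:sat} and put $A_i=\{g\in X:(g,i,+)\in U\}$. Then $A_i\cap A_{i+1}=\emptyset$ and $A_i\cup\phi(x_i)A_i=X$ for all $i\in\IZ/5\IZ$.
\end{proof}

\begin{claim}\label{cl:small}
Let $\phi$ be an epimorphism of $F$ onto a hyperbolic group $G$ that is isometric on $Q$. Then $\phi(Q)$ is quasiconvex, and it is small relative to every non-elementary subgroup $H\subset G$.
\end{claim}

\begin{proof}
Each point of $\phi(Q)$ is joined to $1$ by a geodesic with vertices in $\phi(Q)$, so this set is quasiconvex. In particular, paths labelled by legal words are geodesics. We call them \emph{legal segments}.

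Suppose that $H\subset P_1\phi(Q^{-1}Q)P_2=P_1\phi(S)^4P_2$ with $P_1,P_2$ finite. Passing to a subgroup, we may assume that $H$ is free with basis $u,v$ and is quasi-isometrically embedded in $G$.

The prefixes of a reduced word $w$ in $u^{\pm1},v^{\pm1}$ form a quasigeodesic with uniform constants. Its endpoints are also joined by a broken line made of four legal segments and two segments of bounded length. By the stability of quasigeodesics and the slimness of polygons, every prefix of $w$ is uniformly close to one of these four legal segments.

Given $h\in H$, choose a reduced word $w$ with five disjoint occurrences of $h$. Two of them begin close to the same legal segment. Using stability again, we find a constant $D\ge1$, independent of $h$, such that all prefixes between these two beginnings are within distance $D$ of vertices of that segment. They include both ends of one occurrence of $h$. Consequently,
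$$H\subset P\,\phi(S)\,P,$$
where $P$ is the ball of radius $D$ in $G$.

Put $h_n=u^nv^n$. By Ramsey's theorem there are $p,q\in P$ and an infinite set $I\subset\IN$ such that the points $b_n=h_np$ and $c_n=h_nq$ satisfy
$$b_i^{-1}c_j=\phi(s_{ij})\text{ with }s_{ij}\in S\quad\text{for all }i<j\text{ in }I.$$
For $i<j<k$ the points $h_i,h_j,h_k$ span a tripod in the Cayley tree of $H$, with centre $u^j$ and legs of length at least $j$. So we can choose $i<j<k$ in $I$ for which all three Gromov products of the triple $b_i,c_j,c_k$ in $G$ exceed $2D$.

The points $1$, $s_{ij}$, $s_{ik}$, $s_{ik}s_{jk}^{-1}$ belong to $Q$, and the map $z\mapsto b_i\phi(z)$ sends them isometrically to $b_i$, $c_j$, $c_k$, $b_j$. Hence in the Cayley tree of $F$ the first three span a tripod with legs longer than $2D$. Let $m$ be its centre. The fourth point is within distance $2D$ of $s_{ij}$, so it lies in the same branch at $m$ as $s_{ij}$. The three segments
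$$[1,s_{ij}],\qquad[1,s_{ik}],\qquad[s_{ik}s_{jk}^{-1},s_{ik}]$$
have legal labels, and together they pass through all three pairs of the edges of the tripod at $m$. The indices of these three edges therefore differ pairwise by $\pm1$. This is impossible in $\IZ/5\IZ$.
\end{proof}

Enumerate the 2-generated subgroups of $F$ as $H_0,H_1,\dots$. Starting with the identity $\phi_0$, we construct epimorphisms $\phi_n$ of $F$ onto torsion-free hyperbolic groups, all isometric on $Q$. If $\phi_n(H_n)$ is cyclic, put $\phi_{n+1}=\phi_n$. Otherwise $\phi_n(H_n)$ is non-elementary. Then Claim~\ref{cl:small} and Theorem~\ref{t:min} provide a further quotient map $\phi_{n+1}$ that is surjective on $H_n$.

Let $X=F/\bigcup_n\ker\phi_n$. Every 2-generated subgroup of $X$ is cyclic or equal to $X$. The quotient map $F\to X$ is injective on $S$, so $X$ is not weakly twinic by Claim~\ref{cl:pent}.
\end{proof}

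\section{Some open problems}

A positive answer to the first problem would remove the countability assumption from Theorem~\ref{t:intro}(4).

\begin{problem}
Is $|\Pi(X)|$ a power of $2$ for every uncountable group $X$?
\end{problem}

By Theorem~\ref{t:big}, a group as in the next problem cannot contain $F_2$.

\begin{problem}
Is there a countable group $X$ with $|\Pi(X)|=\cc$?
\end{problem}

\begin{problem}
Suppose that all maximal 2-cogroups of $X$ are rigid. Is $X$ weakly twinic?
\end{problem}

\begin{thebibliography}{99}

\bibitem{APT} B.~Aspvall, M.~Plass, R.~Tarjan, \emph{A linear-time algorithm for testing the truth of certain quantified Boolean formulas}, Inform. Process. Lett. \textbf{8} (1979), 121--123.

\bibitem{BT1} U.~Bader, A.~Taller, \emph{Balanced measures on compact median algebras}, arXiv:2101.00437.

\bibitem{BT2} U.~Bader, A.~Taller, \emph{Compact median algebras are $\mu$-boundaries in a unique way}, arXiv:2310.02024.

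\bibitem{BG3} T.~Banakh, V.~Gavrylkiv, \emph{Algebra in the superextensions of groups: minimal left ideals}, arXiv:0805.1583.

\bibitem{BG} T.~Banakh, V.~Gavrylkiv, \emph{Algebra in superextensions of twinic groups}, Dissertationes Math. \textbf{473} (2010); statement numbers refer to arXiv:0811.0796.

\bibitem{BGN} T.~Banakh, V.~Gavrylkiv, O.~Nykyforchyn, \emph{Algebra in superextensions of groups, I: zeros and commutativity}, Algebra Discrete Math. (2008), no.~3, 1--29.

\bibitem{BH} M.~Bridson, A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, Berlin, 1999.

\bibitem{CS} P.-E.~Caprace, M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem{EGS} M.~Ershov, G.~Golan, M.~Sapir, \emph{The Tarski numbers of groups}, Adv. Math. \textbf{284} (2015), 21--53; arXiv:1401.2202.

\bibitem{Feng} Q.~Feng, \emph{Homogeneity for open partitions of pairs of reals}, Trans. Amer. Math. Soc. \textbf{339} (1993), 659--684.

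\bibitem{Gol} G.~Golan, \emph{Groups with Tarski number 5}, arXiv:1406.2097.

\bibitem{Ham} M.~Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, T\^ohoku Math. J. \textbf{37} (1985), 463--487.

\bibitem{HS} N.~Hindman, D.~Strauss, \emph{Algebra in the Stone-\v Cech Compactification}, de Gruyter, Berlin, 1998.

\bibitem{Min} A.~Minasyan, \emph{On residualizing homomorphisms preserving quasiconvexity}, Comm. Algebra \textbf{33} (2005), 2423--2463; arXiv:math/0406126.

\bibitem{Ol} A.~Yu.~Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3} (1993), 365--409.

\bibitem{Rol} M.~Roller, \emph{Poc sets, median algebras and group actions}, arXiv:1607.07747.

\end{thebibliography}

\end{document}
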